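# Communication through LQG systems when the controller and receiver see different measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A controller regulates a linear Gaussian plant under a quadratic cost and uses the same inputs to send a message. The capacity is known when the controller and receiver see the same measurements. We allow arbitrary linear measurements, which includes colored Gaussian channels with noisy feedback. We give a convex characterization that is within 0.255 bit of capacity for every single-input plant, and within $\frac12\log_2(4m)$ bits in total for $m$ inputs. It equals the capacity per plant in the limit of many plants. For a single plant in steady state, a finite semidefinite program gives the exact minimum control cost per bit. Finally, we show that linear Gaussian coding is strictly suboptimal with noisy feedback, and we disprove the capacity formula conjectured by Li and Elia.

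## 1. Introduction

### Previous results

With noiseless feedback, linear Gaussian policies achieve the capacity of Gaussian channels with memory (Cover and Pombra [1]). Kim [2] gave a stationary formula, and Sabag, Kostina and Hassibi [3] gave a finite convex program. Fay and Sabag [4] completed the proof that Schalkwijk–Kailath coding is optimal for rational spectra. For LQG systems with a *common* measurement, Rips and Sabag [5] found a convex upper bound, and Jahangiri and Talebi [6] showed that it is tight.

The case of *different* measurements is posed as an open problem in [6]. The best results we know are these.

- Chen and Gündüz [7] give a lower bound based on linear Gaussian policies, with no matching converse.
- For colored noise with noisy feedback, Li and Elia bound the rate of linear Gaussian coding [8]. They also give a convex upper bound on capacity and conjecture that it is exact [9].
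- For that scalar channel, feedback adds at most half a bit [1]. We know of no universal approximation for general LQG systems.

### What is new

We replace directed information by

$$\sum_{t=1}^n I(x_t;\,y^n\mid x^{t-1},o^{t-1}),\tag{1}$$

where $x$ is the input, $y$ is the receiver's measurement and $o$ is the controller's. For $o=y$ this is a known form of directed information [10]. We prove four results.

1. The maximum of (1) over Gaussian policies is a convex program. It determines the capacity of every LQG system within a constant that depends only on the number of inputs, and it is exact in the limit of many plants.
2. In steady state, the program of horizon $n$ has error $O(\log n/n)$.
3. In steady state, the minimum control cost per bit of a single plant is given exactly by a semidefinite program.
4. With noisy feedback, linear Gaussian coding fails to achieve capacity for every nonwhite moving-average noise with positive spectrum, at every power. The conjecture of [9] is false.

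The code builds on modulo precoding and dirty-paper coding [11–13], and on Zador's random quantizers [14]. Signalling on rare events comes from work on capacity per unit cost [15, 16]. The matrix inequality in Section 6 is derived by Willems' storage-function argument [17].

## 2. Model and results

Logarithms are natural. A letter without a time index denotes the stacked vector, so $y=y^n$. The system is

$$s_{t+1}=Fs_t+Gx_t+w_t,\qquad y_t=Hs_t+Jx_t+v_t,\qquad o_t=H_cs_t+J_cx_t+u_t,\tag{2}$$

with $s_t\in\mathbb R^r$ and $x_t\in\mathbb R^m$. The triples $(w_t,v_t,u_t)$ are i.i.d. centered Gaussian and independent of the centered Gaussian state $s_1$. Their joint covariance is arbitrary, except that $\operatorname{Cov}v_t\succ0$.

A *policy* chooses $x_t$ as a function of $(U,o^{t-1})$, where $U$ is independent of the noise and of $s_1$. Its cost is

$$\mathcal J_n=\frac1n\,\mathbb E\Big[\sum_{t=1}^n(s_t^TQs_t+x_t^TRx_t)+s_{n+1}^TQ_fs_{n+1}\Big],\qquad Q,Q_f\succeq0,\quad R\succ0 .$$

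Let $\mathcal J^*=\limsup_n\min\mathcal J_n$, assumed finite. In a code, $U$ is a uniform message to be decoded from $y$. The capacity $C(p)$ is the supremum of rates achievable for all large $n$ with $\mathcal J_n\le p$ and vanishing error probability.

We write $C^{(N)}(p)$ for the capacity per plant of $N$ independent copies of (2), with one controller, one receiver and total budget $Np$.

### The convex program

Let $z_t$ and $q_t$ be the values that $y_t$ and $o_t$ would take under zero input. The differences $y_t-z_t$ and $o_t-q_t$ are linear in $x^t$. A policy is therefore equivalent to a rule $x_t=x_t(U,q^{t-1})$.

Let $e_t$ be the normalized innovations of $q$. These are independent standard Gaussian vectors, and $e^t$ and $q^t$ are linear functions of each other. For a policy of finite cost put $B=\mathbb E\,xe^T$ and $X=\mathbb E\,xx^T$. Then

$$B\text{ is strictly block lower triangular},\qquad K:=X-BB^T\succeq0.\tag{3}$$

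Call such pairs *admissible*. They form a convex set.

The vector $\xi=x-Be$ is uncorrelated with the noise and with $s_1$. Hence all second moments of the system, and the cost, are affine in $(B,X)$. Every admissible pair is realized by the *Gaussian policy* $x=Be+\xi$ with $U=\xi\sim\mathcal N(0,K)$.

To allow shared sensors, list the coordinates of $z_1,q_1,z_2,q_2,\dots$ in order and discard each one that is a linear function of earlier ones. No coordinate of $z_t$ is discarded, because $\operatorname{Cov}v_t\succ0$. Let $\eta_t$ be what remains of $q_t$. Then $(z,\eta)$ is nondegenerate, and $q^t$ is linear in $(z^t,\eta^t)$.

Write $h_G(a\mid b)=\frac12\log\det(2\pi\mathrm e\,S)$, where $S$ is the second-moment matrix of the error in the best linear estimate of $a$ from $b$. Define

$$\Phi(B,X)=h_G(y)+\sum_{t=1}^n h_G(\eta_t\mid x^t,\eta^{t-1},y)-h(z,\eta),\tag{4}$$

$$\bar C_n(p)=\frac1n\sup\{\Phi(B,X):(B,X)\text{ admissible},\ \mathcal J_n\le p\},\qquad \bar C(p)=\liminf_n\bar C_n(p).$$

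This is a determinant maximization under linear matrix inequalities. Indeed, the $t$-th summand of (4) is the maximum of $\frac12\log\det(2\pi\mathrm e\,D_t)$ subject to $\operatorname{Cov}(\eta_t,x^t,\eta^{t-1},y)\succeq\operatorname{diag}(D_t,0)$. If $o=y$, then $\eta$ is empty and (4) is the Cover–Pombra objective.

**Theorem 1.** *Let $\delta_m=\min\{\frac m2\log\frac{\pi\mathrm e}6,\ \frac12\log 4m\}$. For every system (2) and every $p>\mathcal J^*$,*

$$\bar C(p)-\delta_m\le C(p)\le\bar C(p),\qquad \bar C(p)-\frac{\log(4Nm)}{2N}\le C^{(N)}(p)\le\bar C(p).$$

*In particular, $\lim_{N\to\infty}C^{(N)}(p)=\bar C(p)$.*

The constant $\delta_1\approx0.2546$ bit cannot be improved. Take $s_{t+1}=o_t=w_t$ and $y_t=s_t+x_t+v_t$, with independent noises and a power constraint. This is the dirty-tape channel, and $\bar C=\frac12\log(1+p/\operatorname{var}v_t)$. With strong interference and high signal-to-noise ratio, its capacity is smaller by $\delta_1-o(1)$ [13].

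### Steady state

The next two theorems assume the following.

- **(S1)** The control Riccati equation has a stabilizing solution $E$ with gain $K_c$, and $Q_f=E$. Put $\Psi=R+G^TEG$.
- **(S2)** The controller's Kalman filter is stable and starts in steady state, with gain $K_f$ and error covariance $\Sigma=\operatorname{Cov}s_1$.
- **(S3)** $\operatorname{Cov}(v_t\mid w_t,u_t)\succeq\sigma_0^2I$ for some $\sigma_0>0$. That is, the receiver's sensor has some noise of its own.

Let $\hat s_t$ be the controller's estimate of $s_t$. Put $\tilde s_t=s_t-\hat s_t$ and $a_t=x_t+K_c\hat s_t$. Then $\hat s_1=0$ and

$$\begin{aligned}\hat s_{t+1}&=(F-GK_c)\hat s_t+Ga_t+K_f(H_c\tilde s_t+u_t),\\ \tilde s_{t+1}&=(F-K_fH_c)\tilde s_t+w_t-K_fu_t,\\ y_t&=(H-JK_c)\hat s_t+H\tilde s_t+Ja_t+v_t .\end{aligned}\tag{5}$$

The innovation $e_t$ is equivalent to $H_c\tilde s_t+u_t$, and policies are rules $a_t=a_t(U,e^{t-1})$. The usual completion of squares gives

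$$n\mathcal J_n=n\mathcal J^*+\operatorname{tr}(E\Sigma)+\mathbb E|a|_\Psi^2,\qquad |a|_\Psi^2=\sum_ta_t^T\Psi a_t.\tag{6}$$

**Theorem 2.** *Under (S1)–(S3), for every $p>\mathcal J^*$ we have $\bar C_n(p)=\bar C(p)+O(\log n/n)$.*

Remove from (5) the modes that are unobservable from $y$, and write the result as

$$\binom{\chi_{t+1}}{y_t}=\mathsf A\chi_t+\mathsf Ga_t+\omega_t,\qquad \operatorname{Cov}\omega_t=\mathsf N .$$

In the stationary loop with $a=0$, let $\Xi_0$ be the covariance of $\chi_t$ given the infinite strict past of *both* measurements. This is a steady-state Kalman error covariance.

**Theorem 3.** *Assume (S1)–(S3). Let $\theta^*$ be the supremum of those $\theta$ for which some symmetric $\Xi\preceq\Xi_0$ satisfies*

$$\mathsf A\Xi\mathsf A^T-\operatorname{diag}(\Xi,0)+\mathsf N\succeq\theta\,\mathsf G\Psi^{-1}\mathsf G^T.\tag{7}$$

*Then $\theta^*>0$ and*

$$\lim_{\Delta\downarrow0}\frac{C(\mathcal J^*+\Delta)}{\Delta}=\sup_{\Delta>0}\frac{C(\mathcal J^*+\Delta)}{\Delta}=\frac1{2\theta^*}.$$

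Thus the minimum excess control cost per nat is $2\theta^*$. It was observed in [6] that a positive rate can persist as the excess cost tends to zero. Under (S3) this never happens.

### Noisy feedback

Let $y_t=x_t+z_t$ and $o_t=y_t+\psi_t$, with power constraint $p$. The feedback noise $\psi$ is white Gaussian with variance $\sigma^2>0$, independent of $z$. The noise $z$ is stationary Gaussian with autocovariances $\rho_j$ and spectral density $S_z$, where $S_{\min}=\min S_z>0$. Assume that it is a moving average of order $k\ge1$, so $\rho_k\ne0$ and $\rho_j=0$ for $j>k$. This is an instance of (2).

The rate of linear Gaussian (Cover–Pombra) coding is $C_{\rm lin}(p)=\limsup_n\frac1n\sup I(\xi;y)$, with the supremum over Gaussian policies of power at most $p$. The capacity conjectured in [9] is

$$C_{\rm LE}(p)=\sup\frac1{4\pi}\int_{-\pi}^{\pi}\log\frac{S_\xi+|1+\mathcal B|^2S_z}{S_z}.$$

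Here the supremum is over $S_\xi\ge0$ and strictly causal filters $\mathcal B$ with $\frac1{2\pi}\int\big(S_\xi+|\mathcal B|^2(S_z+\sigma^2)\big)\le p$.

**Theorem 4.** *(a) $C_{\rm lin}(p)<C(p)$ for every such noise, every $\sigma^2>0$ and every $p>0$.*

*(b) If $k=1$ and $p+\rho_0+\rho_1^2/\sigma^2\ge(1+|\rho_1|/\sigma^2)^2(\rho_0+2|\rho_1|)$, then $C(p)\le\bar C(p)<C_{\rm LE}(p)$.*

## 3. The converse and the basic identity

The proof of Theorem 1 conditions on the entire output $y$ and takes innovations in the order $x_1,\eta_1,x_2,\eta_2,\dots$. The innovations of $\eta$ give the converse, and those of $x$ give the code. The chain rule shows that the two rates agree.

**Lemma 1.** *(a) Every policy of finite cost satisfies $I(U;y)\le\Phi(B,X)$.*

*(b) $\Phi$ is nonnegative and concave on the admissible pairs.*

*(c) Consider a Gaussian policy with $K\succ0$. Write $\xi=Ld$, where $L$ is the lower Cholesky factor of $K$ and $d$ is standard Gaussian. Then $S_t:=\operatorname{Cov}(d_t\mid d^{t-1},e^{t-1},y)\succ0$ and*

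$$\Phi=-\frac12\sum_t\log\det S_t=\sum_tI(d_t;y\mid d^{t-1},e^{t-1}).\tag{8}$$

*The last expression equals (1).*

*Proof.* (a) Given $U$, the difference $y_t-z_t$ is a function of $(z^{t-1},\eta^{t-1})$. So the map $(z,\eta)\mapsto(y,\eta)$ is triangular, invertible and volume preserving, and $h(y,\eta\mid U)=h(z,\eta)$. Consequently

$$I(U;y)=h(y)+\sum_th(\eta_t\mid\eta^{t-1},y,U)-h(z,\eta).$$

All terms are finite, since second moments bound them above and $h(y,\eta\mid U)$ is finite.

The inputs $x^t$ are functions of $(U,y^{t-1},\eta^{t-1})$. We may therefore add $x^t$ to the conditioning and then drop $U$. The maximum-entropy bound $h\le h_G$ gives (a).

(b) Nonnegativity follows from (a). A linear estimation error matrix is a Schur complement, so it is matrix concave in the second moments. The function $\log\det$ is concave and increasing.

(c) The linear map $(\xi,z,\eta)\mapsto(x,y,\eta)$ has determinant one. Thus $(x,y,\eta)$ is nondegenerate and

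$$h(\xi)+h(z,\eta)=h(y)+\sum_th(x_t\mid x^{t-1},\eta^{t-1},y)+\sum_th(\eta_t\mid x^t,\eta^{t-1},y).$$

Hence $\Phi=h(\xi)-\sum_th(x_t\mid x^{t-1},\eta^{t-1},y)$.

The vectors $(x^{t-1},\eta^{t-1},y)$ and $(d^{t-1},e^{t-1},y)$ have the same linear span, because $(x^{t-1},y^{t-1})$ determines $z^{t-1}$. Modulo this span, $x_t=L_{tt}d_t$. The factors $\det L_{tt}$ cancel against those in $h(\xi)$, which gives (8). Finally, $(d^{t-1},e^{t-1})$ and $(x^{t-1},o^{t-1})$ have the same span, so (8) equals (1). ∎

Mix any admissible pair with weight $\epsilon$ of a pair that has $K\succ0$. The result has $K\succ0$, and its cost changes by $O(\epsilon)$. By (b), it retains at least the fraction $1-\epsilon$ of $\Phi$. So it suffices to consider pairs with $K\succ0$.

## 4. The code

**Lemma 2.** *There is a random discrete set $\mathcal P\subset\mathbb R^m$ with translation-invariant law and intensity $\rho$, where $\rho\,(2\pi\mathrm e)^{m/2}\le\mathrm e^{\delta_m}$, whose point $d$ nearest the origin satisfies*

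$$\mathbb Ed=0,\qquad \mathbb E\,dd^T=I,\qquad \operatorname{var}(d^TAd)\le2\|A\|_F^2\quad\text{for all symmetric }A .$$

*Proof.* A uniform translate of $\sqrt{12}\,\mathbb Z^m$ has $\rho=12^{-m/2}$. The coordinates of $d$ are then independent and uniform, with variance $1$ and fourth moment $9/5<3$. This gives the first value in $\delta_m$, which is the smaller one when $m=1$.

For $m\ge2$ take a Poisson process. Then $d$ is rotation invariant, and $\rho\operatorname{vol}_m|d|^m$ is a standard exponential variable, where $\operatorname{vol}_m=\pi^{m/2}/\Gamma(1+m/2)$. Choose $\rho$ so that $\mathbb E|d|^2=m$. Stirling's bound and $\Gamma(1+2/m)\le1$ give

$$\rho\,(2\pi\mathrm e)^{m/2}=\Gamma(1+\tfrac m2)\Big(\frac{2\mathrm e}m\Big)^{m/2}\Gamma(1+\tfrac2m)^{m/2}\le\sqrt{\pi m}\,\mathrm e^{1/(6m)}<2\sqrt m .$$

Also $\mathbb E|d|^4=m^2f(2/m)$, where

$$f(s)=\frac{\Gamma(1+2s)}{\Gamma(1+s)^2}=\frac1\pi\int_0^\pi|2\cos t|^{2s}\,dt .$$

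The function $f$ is convex with $f(0)=1$ and $f(1)=2$. So $\mathbb E|d|^4\le m(m+2)$, which is the Gaussian value. By rotation invariance, $\operatorname{var}(d^TAd)$ is at most its Gaussian value $2\|A\|_F^2$. ∎

**Lemma 3.** *Let $(B,X)$ be admissible with $K\succ0$, and let $\gamma>0$. There is a random code with $M$ messages whose averaged second moments are $(B,X)$ and whose averaged error probability is at most*

$$\frac2{\gamma^2nm}+M\exp\Big(-\Phi(B,X)+n\delta_m+\frac{\gamma nm}2\Big).$$

*Proof.* Under the Gaussian policy, write the regression of Lemma 1(c) as

$$d_t=\ell_t(d^{t-1},e^{t-1})+A_ty+\varepsilon_t,\tag{9}$$

with $\ell_t$ linear. The errors $\varepsilon_t$ have covariances $S_t$. They are uncorrelated, because $\varepsilon_1,\dots,\varepsilon_{t-1}$ lie in the span of $(d^{t-1},e^{t-1},y)$.

*Encoder.* For each message $j$ and time $t$, draw an independent copy $\mathcal P_t(j)$ of $\mathcal P$. To send $j$, the controller computes $\ell_t=\ell_t(d^{t-1},e^{t-1})$, which it knows at time $t$. It takes $d_t$ to be the point of $\mathcal P_t(j)+\ell_t$ nearest the origin. It then applies $x_t=(Be+Ld)_t$.

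By translation invariance, the conditional law of $d_t$ given $d^{t-1}$ and all the plant noise is the law in Lemma 2. So the $d_t$ are i.i.d. and independent of the plant noise. All second moments therefore equal those of the Gaussian policy. In particular, the errors defined by (9) are still uncorrelated, with covariances $S_t$.

*Decoder.* The receiver outputs the unique $j$ for which $\mathcal P_1(j)\times\dots\times\mathcal P_n(j)$ meets the ellipsoid

$$\mathcal E(y)=\Big\{c\in\mathbb R^{nm}:\ \sum_t(c_t-A_ty)^TS_t^{-1}(c_t-A_ty)\le(1+\gamma)nm\Big\}.$$

*The true message.* Its set contains the point with coordinates $c_t=d_t-\ell_t$, and for this point $c_t-A_ty=\varepsilon_t$.

Let $\Omega$ consist of the independent blocks $d_1,\dots,d_n$ and a standard Gaussian vector that generates the plant noise and $s_1$. Then $\sum_t\varepsilon_t^TS_t^{-1}\varepsilon_t=\Omega^T\Pi\Omega$ for an orthogonal projection $\Pi$ of rank $nm$. This quadratic form has mean $nm$. By Lemma 2 its variance is

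$$\sum_i\operatorname{var}(\Omega_i^T\Pi_{ii}\Omega_i)+2\sum_{i\ne i'}\|\Pi_{ii'}\|_F^2\le2\|\Pi\|_F^2=2nm .$$

Chebyshev's inequality gives the first error term.

*A wrong message.* Its sets are independent of $y$, so the expected number of its points in $\mathcal E(y)$ is $\rho^n\operatorname{vol}\mathcal E(y)$. By (8),

$$\operatorname{vol}\mathcal E(y)\le\big(2\pi\mathrm e(1+\gamma)\big)^{nm/2}\mathrm e^{-\Phi}.$$

Lemma 2 and the union bound give the second error term. ∎

**Proof of Theorem 1.** Fano's inequality and Lemma 1(a) give $C\le\bar C$.

For achievability, fix $p'\in(\mathcal J^*,p)$ and a rate $\mathcal R<\bar C(p')-\delta_m$. Put $p''=(p+p')/2$. For small $\gamma$ and all large $n$, some pair with $K\succ0$ has cost at most $p''$ and $\Phi\ge n(\mathcal R+\delta_m+\gamma m)$.

Lemma 3 gives a random code of rate $\mathcal R$ with mean cost at most $p''$ and vanishing mean error. By Markov's inequality, its cost is at most $p$ with probability at least $1-p''/p$. So some realization meets the budget and has vanishing error.

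The functions $\bar C_n$ are concave and nonnegative. Hence $\bar C(p')\ge\frac{p'-p_0}{p-p_0}\bar C(p)$ for $\mathcal J^*<p_0<p'$. Letting $p'\uparrow p$ proves the first statement.

For $N$ copies, use subadditivity of $h_G$ and drop the conditioning on the other copies. This bounds (4) by the sum of its $N$ single-plant values. By concavity, the $N$-plant program has value at most $N\bar C_n(p)$, and product policies attain this value. Now apply the first statement to the product system, which has $Nm$ inputs. ∎

## 5. Proof of Theorem 2

Let $n\phi_n(\Delta)$ be the supremum of $\Phi$ subject to $\mathbb E|a|_\Psi^2\le n\Delta$. By (6),

$$\bar C_n(p)=\phi_n\big(p-\mathcal J^*-\operatorname{tr}(E\Sigma)/n\big).\tag{10}$$

Fix $\Delta>0$. Let $I_n^{(N)}$ be the supremum of $I(U;y)$ for $N$ plants with $\mathbb E|a|^2_\Psi\le Nn\Delta$. For each fixed $n$,

$$\lim_{N\to\infty}I_n^{(N)}/N=n\phi_n(\Delta).\tag{11}$$

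The upper bound was proved above. For the lower bound, apply Lemma 3 to a product policy, let $U$ consist of the message and the codebook, and use Fano's inequality. The error tends to zero as $N\to\infty$, and $\delta_{Nm}/N\to0$.

We now compare horizons $kn$ and $n$. The estimates are written for one plant. For $N$ plants, all dimensions and energies are multiplied by $N$, and so are the error terms.

Split time into $k$ blocks of length $n$. Let $y^\circ=(Y_1,\dots,Y_k)$ be the output of (5) when $\hat s$ is reset to zero at the start of each block, with $a$, $\tilde s$ and the noises unchanged.

**Resetting changes the information little.** The difference $y-y^\circ$ lies in a fixed subspace of dimension at most $kr$. Let $\Pi$ be the projection onto its orthogonal complement, so that $\Pi y=\Pi y^\circ$.

By (S3), $y=\mu+v^0$, where $v^0\sim\mathcal N(0,\sigma_0^2I)$ is independent of $(U,\mu)$. By stability, $\mathbb E|\mu|^2=O(kn)$. Therefore

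$$0\le I(U;y)-I(U;\Pi y)\le h(\Pi^\perp y)-h(\Pi^\perp v^0)\le\frac{kr}2\log(1+c_1n),$$

with $c_1$ independent of $k$ and $n$. The same holds for $y^\circ$. Hence

$$|I(U;y)-I(U;y^\circ)|\le\frac{kr}2\log(1+c_1n).\tag{12}$$

**Lower bound.** Run the same horizon-$n$ policy in each block, on that block's innovations and with independent variables $U_j$. Then $I(U^k;y^\circ)\ge\sum_jI(U_j;Y_j)$. Each pair $(U_j,Y_j)$ has the horizon-$n$ law.

**Upper bound.** Take any policy of horizon $kn$. For block $j$ put $\tau=(j-1)n$ and $U_j=(U,e^\tau)$. This variable is independent of $\tilde s_{\tau+1}$ and the later noise. So $(U_j,Y_j)$ arises from a horizon-$n$ policy. By the chain rule,

$$I(U;y^\circ)\le\sum_j\big[I(U_j;Y_j)+I(Y^{j-1};Y_j\mid U_j)\big].$$

By Lemma 1 and concavity, the first terms sum to at most $kn\phi_n(\Delta)$.

For the second terms put $b_t=H\tilde s_t+v_t$. Given $U_j$, the past output $Y^{j-1}$ is equivalent to $b^\tau$, while $Y_j$ depends only on $\tilde s_{\tau+1}$ and fresh noise. Thus

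$$I(Y^{j-1};Y_j\mid U_j)\le I(b^\tau;\tilde s_{\tau+1}\mid e^\tau).$$

The process $b$ has bounded spectral density, so $\operatorname{Cov}(b^\tau\mid e^\tau)\preceq c_2I$. Further conditioning on $\tilde s_{\tau+1}$ subtracts a matrix of rank at most $r$ and leaves at least $\sigma_0^2I$. The mutual information is therefore at most $\frac r2\log(c_2/\sigma_0^2)$.

**Conclusion.** Apply these bounds to $N$ plants and use (11) and (12). For every $k$,

$$|\phi_{kn}(\Delta)-\phi_n(\Delta)|\le\epsilon_n:=\frac r{2n}\log\frac{c_2(1+c_1n)}{\sigma_0^2}.$$

It follows that $|\phi_n(\Delta)-\phi_k(\Delta)|\le\epsilon_n+\epsilon_k$. So $\phi_n(\Delta)$ converges and lies within $\epsilon_n$ of its limit. Since $\phi_n$ is concave, nonnegative and nondecreasing, the shift in (10) changes its value by $O(1/n)$. ∎

## 6. Proof of Theorem 3

Let $(\bar z_t,e_t)_{t\in\mathbb Z}$ be the output and the innovations of the stationary loop (5) with $a=0$. Let $T$ be the stable causal convolution from $a$ to $y$. Define

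$$\kappa=\sup_{c,\varphi}\frac{\langle c,T\varphi\rangle^2}{2\,|\varphi|_\Psi^2\,\operatorname{var}(\langle c,\bar z\rangle\mid e_{\le0})}.\tag{13}$$

Here $c$ and $\varphi$ are nonzero finitely supported sequences, and $\varphi_t=0$ for $t\le0$. The variance is at least $\sigma_0^2|c|^2$, so $\kappa<\infty$.

**Step 1: $C(\mathcal J^*+\Delta)\le\kappa\Delta$.** Use $B=\mathbb E\,ae^T$ and $X=\mathbb E\,aa^T$ as coordinates. This change is affine. It preserves (8), since $x$ and $a$ are related by a triangular map with identity diagonal.

Assume $X\succ BB^T$. By Lemma 1(b), $\Phi(B,X)\le\Phi(\epsilon B,\epsilon X)/\epsilon$ for $0<\epsilon<1$. Let $L_{\epsilon,t}$ be the $t$-th block column of the Cholesky factor $L_\epsilon$ of $\epsilon X-\epsilon^2BB^T$. By (8) and $\log\det(I+A)\le\operatorname{tr}A$,

$$\Phi(\epsilon B,\epsilon X)\le\frac12\sum_t\operatorname{tr}\Big(L_{\epsilon,t}^TT^T\operatorname{Cov}(y\mid d^t,e^{t-1})^{-1}TL_{\epsilon,t}\Big).$$

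As $\epsilon\to0$, the matrix $L_\epsilon/\sqrt\epsilon$ tends to the Cholesky factor of $X$. The conditional covariance tends to $\operatorname{Cov}(\bar z^n\mid e_{\le t-1})$.

Each column $\varphi$ in block $t$ of the limiting factor vanishes before time $t$. By (13), shifted in time, it contributes at most $\kappa|\varphi|_\Psi^2$. Summing over columns gives $\Phi(B,X)\le\kappa\,\mathbb E|a|_\Psi^2$. Theorem 1 and (6) complete the step.

**Step 2: $\liminf_{\Delta\downarrow0}C(\mathcal J^*+\Delta)/\Delta\ge\kappa$.** Assume $\kappa>0$. Fix $c,\varphi$ with $\langle c,T\varphi\rangle=1$, and a window $[-\ell,\ell]$ containing their supports. Let

$$Z=\mathbb E[\langle c,\bar z\rangle\mid e_{-\ell},\dots,e_0],\qquad g=\operatorname{var}Z,\qquad g'=\operatorname{var}(\langle c,\bar z\rangle-Z).$$

Fix $\epsilon,\tau>0$, and tile time with such windows. In each window the controller holds a bit $b$. If $b=1$ and $Z\ge\tau g$, it applies $a=(1+\epsilon)\tau g'\varphi$. Otherwise it applies $a=0$. The receiver records $\hat b=\mathbf 1\{\langle c,y\rangle\ge\tau(g+g')\}$.

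Draw codewords with i.i.d. Bernoulli$(\beta)$ bits. The pairs $(b,\hat b)$ are stationary and ergodic, apart from an exponentially decaying transient in $y$. The transient does not affect limiting frequencies, because $\langle c,y\rangle$ has a continuous law. Joint-typicality decoding therefore achieves $I(b;\hat b)$ nats per window. The mean excess cost per window is

$$\beta\alpha(1+\epsilon)^2\tau^2g'^2|\varphi|_\Psi^2,\qquad\alpha=\mathbb P(Z\ge\tau g).$$

The code is derandomized as in Theorem 1.

As $\beta\to0$, the interference from earlier windows tends to zero in $L^1$. Let $\alpha_i$ be the probability that $\hat b=1$ given $b=i$ in the absence of this interference. Then

$$\liminf_{\beta\to0}\frac{I(b;\hat b)}\beta\ge D\big(\mathrm{Ber}(\alpha_1)\,\|\,\mathrm{Ber}(\alpha_0)\big)\ge\alpha_1\Big(\log\frac{\alpha_1}{\alpha_0}-1\Big).$$

As $\tau\to\infty$, Gaussian tail estimates give

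$$\alpha_0\le\mathrm e^{-\tau^2(g+g')/2},\qquad\alpha_1\ge(1-o(1))\alpha,\qquad\alpha=\mathrm e^{-\tau^2g/2-o(\tau^2)}.$$

The divergence is thus at least $(1-o(1))\alpha\tau^2g'/2$. Small values of $\beta$ realize all small excess costs, so

$$\liminf_{\Delta\downarrow0}\frac{C(\mathcal J^*+\Delta)}\Delta\ge\frac1{2(1+\epsilon)^2g'|\varphi|_\Psi^2}.$$

Let $\epsilon\to0$ and $\ell\to\infty$, and take the supremum over $c$ and $\varphi$.

**Step 3: $\theta^*=1/(2\kappa)$.** Maximizing (13) over $\varphi$ shows that $\theta\le1/(2\kappa)$ if and only if

$$\operatorname{var}(\langle c,\bar z\rangle\mid e_{\le0})\ge\theta\sum_{t\ge1}|(T^Tc)_t|^2_{\Psi^{-1}}\quad\text{for all }c.\tag{14}$$

The right side does not involve $c_{\le0}$. Taking the infimum of the left side over $c_{\le0}$ amounts to conditioning on $\bar z_{\le0}$ as well.

Define backward in time $\mu_t=(\lambda_{t+1},c_t)$ and $\lambda_t=\mathsf A^T\mu_t$, with $\lambda_t=0$ for large $t$. Telescoping gives

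$$\sum_{t\ge1}c_t^Ty_t=\lambda_1^T\chi_1+\sum_{t\ge1}\mu_t^T(\mathsf Ga_t+\omega_t).$$

Put $\mathsf N_\theta=\mathsf N-\theta\mathsf G\Psi^{-1}\mathsf G^T$. Then (14) is equivalent to

$$\mathcal Q(c):=\lambda_1^T\Xi_0\lambda_1+\sum_{t\ge1}\mu_t^T\mathsf N_\theta\mu_t\ge0\quad\text{for all }c .$$

If (7) holds, then $\mu_t^T\mathsf N_\theta\mu_t\ge\lambda_{t+1}^T\Xi\lambda_{t+1}-\lambda_t^T\Xi\lambda_t$. Summing gives $\mathcal Q(c)\ge\lambda_1^T(\Xi_0-\Xi)\lambda_1\ge0$.

Conversely, suppose $\mathcal Q\ge0$. By observability, the map $c\mapsto\lambda_1$ is onto. A quotient of a Hilbert seminorm is a Hilbert seminorm, so $\inf\{\mathcal Q(c):\lambda_1=\lambda\}=\lambda^T(\Xi_0-\Xi)\lambda$ for some symmetric $\Xi\preceq\Xi_0$. Equivalently,

$$-\lambda^T\Xi\lambda=\inf\Big\{\sum_t\mu_t^T\mathsf N_\theta\mu_t:\ \lambda_1=\lambda\Big\}.$$

Prepending one step $\mu=(\lambda,c_0)$ gives $-\mu^T\mathsf A\Xi\mathsf A^T\mu\le\mu^T\mathsf N_\theta\mu-\lambda^T\Xi\lambda$. This is (7). ∎

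## 7. Proof of Theorem 4

### (a) Linear Gaussian coding is strictly suboptimal

**Step 1: a Lagrangian bound.** The function $C$ is concave by time sharing, and it is unbounded. Let $\lambda=1/(2\nu)>0$ be a supergradient at $p$, and put $\mathcal L=C(p)-\lambda p\ge0$.

In fact $\mathcal L>0$. Otherwise $C(p')\le\lambda p'$ for all $p'$. Water-filling at small power then forces $\lambda\ge1/(2S_{\min})$, so $C(p)\ge p/(2S_{\min})$. But $z$ is white noise of variance $S_{\min}$ plus an independent process. Revealing that process and $\psi$ to both sides gives $C(p)\le\frac12\log(1+p/S_{\min})$, a contradiction.

Blocks of length $n$ separated by $k$ idle symbols form a memoryless channel from $U$ to $y$. By the memoryless coding theorem, every policy satisfies

$$I(U;y)-\lambda\,\mathbb E|x|^2\le(n+k)\mathcal L.\tag{15}$$

Suppose that $C_{\rm lin}(p)\ge C(p)$. Along a sequence of $n$ there are then Gaussian policies with $\|B\|_F^2\le np$ for which the left side of (15) is at least $n\mathcal L-o(n)$. We will increase it by a fixed multiple of $n$.

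**Step 2: water-filling.** Write $z=We+\zeta$ with $\zeta$ independent of $e$, and let $K_z=\operatorname{Cov}z$. Then

$$\operatorname{Cov}\zeta=(K_z^{-1}+\sigma^{-2}I)^{-1}\succeq\mu I,\qquad\mu=(S_{\min}^{-1}+\sigma^{-2})^{-1}.$$

We have $\|W\|_F^2\le n\rho_0$. The moving-average property gives

$$W_{st}=0\ \text{ for }s>t+k,\qquad|W_{t+k,t}|\ge c_0:=\frac{|\rho_k|}{\sqrt{\rho_0+\sigma^2}}.\tag{16}$$

Put $A=B+W$ and $K_0=AA^T+\operatorname{Cov}\zeta$, so that $y=\xi+Ae+\zeta$. Replace $K$ by $(\nu I-K_0)_+$, which maximizes the left side of (15) for this $B$. With $K_y=K_0+K$, define

$$\Theta=\nu^{-1}I-K_y^{-1},\qquad0\preceq\Theta\preceq\nu^{-1}I .$$

The range of $K$ lies in $\ker\Theta$. Also $n\mathcal L-o(n)\le I(\xi;y)\le\frac12\operatorname{rank}(K)\log(\nu/\mu)$. Hence $\dim\ker\Theta\ge\alpha n$ for a fixed $\alpha>0$.

**Step 3: inexpensive causal directions.** For $0<\tau<1/\nu$, let $\Lambda$ be the lower Cholesky factor of $(\Theta+\tau I)^{-1}$. Then $\Lambda^T\Theta\Lambda\preceq I$ and $\|\Lambda\|^2\le1/\tau$. By the arithmetic–geometric mean inequality,

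$$\frac1n\sum_t\Lambda_{tt}\ge(\det\Lambda)^{1/n}\ge\tau^{-\alpha/2}(\nu/2)^{(1-\alpha)/2}.\tag{17}$$

Define

$$\Gamma=\Lambda^T(K_y^{-1}A-B/\nu)=\Lambda^TW/\nu-\Lambda^T\Theta A,\qquad g_t=\Gamma_{t,t-k}\quad(t>k).$$

By (16), $(\Lambda^TW)_{t,t-k}=\Lambda_{tt}W_{t,t-k}$. Also $\|\Lambda^T\Theta A\|_F\le\nu^{-1/2}\|A\|_F$. Therefore

$$\frac1n\sum_{t>k}|g_t|\ge\frac{c_0}{\nu n}\sum_{t>k}\Lambda_{tt}-\frac{\sqrt p+\sqrt{\rho_0}}{\sqrt\nu}.$$

By (17), we can fix $\tau$ so that $\sum_{t>k}|g_t|\ge3n$ for all large $n$ in the sequence.

**Step 4: a nonlinear perturbation.** Let $b_t$ be i.i.d. Bernoulli$(\epsilon)$ and independent of everything else. Set $f_t=b_t\operatorname{sgn}(g_te_{t-k})$ for $t>k$, and $f_t=0$ otherwise. The policy

$$x'=x+\Lambda f,\qquad U'=(\xi,b)$$

is causal and has output $y'=y+\Lambda f$.

Given $b$, the vector $f$ has entropy at most $n\epsilon\log2$. So

$$h(y'\mid U')\le h(y\mid\xi)+n\epsilon\log2.\tag{18}$$

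Next, $h(y')$ equals the cross-entropy of $y'$ with respect to $\mathcal N(0,K_y)$, minus $D(y'\|y)$. Expand the quadratic forms, using that $f$ is independent of $(\xi,\zeta)$. This gives

$$h(y')-\lambda\mathbb E|x'|^2=h(y)-\lambda\mathbb E|x|^2+\mathbb E\,f^T\Gamma e-\tfrac12\mathbb E\,f^T\Lambda^T\Theta\Lambda f-D(y'\|y).\tag{19}$$

Here $\mathbb E\,f^T\Gamma e=\epsilon\sqrt{2/\pi}\sum_t|g_t|$ and $\mathbb E\,f^T\Lambda^T\Theta\Lambda f\le n\epsilon$.

To bound the divergence, write $\zeta=\Lambda\zeta'+\zeta''$ with independent summands and $\zeta'\sim\mathcal N(0,\mu\tau I)$. This is possible because $\mu\tau\Lambda\Lambda^T\preceq\mu I$. Given $e$, the coordinates of $f+\zeta'$ are independent. Each has $\chi^2$-divergence at most $\epsilon^2\mathrm e^{1/(\mu\tau)}$ from $\mathcal N(0,\mu\tau)$. By data processing, $D(y'\|y)\le n\epsilon^2\mathrm e^{1/(\mu\tau)}$.

By (18) and (19), the left side of (15) increases by at least

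$$n\epsilon\Big(3\sqrt{2/\pi}-\tfrac12-\log2-\epsilon\,\mathrm e^{1/(\mu\tau)}\Big).$$

For $\epsilon=\frac12\mathrm e^{-1/(\mu\tau)}$ this exceeds $n\epsilon/2$, which contradicts (15). ∎

### (b) The conjectured formula is too large

Put $\beta=\rho_1/\sigma^2$ and $\nu=p+\rho_0+\rho_1^2/\sigma^2$. By hypothesis, the choice $\mathcal B=\beta\mathrm e^{i\omega}$ and $S_\xi=\nu-|1+\mathcal B|^2S_z$ is feasible. By Szegő's theorem,

$$C_{\rm LE}(p)\ge\tfrac12\log\nu-\lim_n\tfrac1{2n}\log\det K_z.\tag{20}$$

Here $\eta=q=z+\psi$, so (4) reads

$$\Phi=h_G(y)+\sum_th_G(\psi_t\mid\psi^{t-1},z^t,y)-h(z)-h(\psi).\tag{21}$$

Dropping $z^t$ from the conditioning gives $\Phi\le h_G(y\mid\psi)-h(z)$, which is the bound of [9].

Write a Gaussian policy of power at most $p$ as $x=\tilde Bq+\xi$. Let $\mathsf S$ be the lower shift matrix. Completing the square gives

$$\operatorname{tr}\operatorname{Cov}(y\mid\psi)\le n\nu-\sigma^2\|\tilde B-\beta\mathsf S\|_F^2 .$$

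Suppose that $\Phi/n$ reaches the right side of (20) along a sequence of policies. The arithmetic–geometric mean inequality then forces $\|\tilde B-\beta\mathsf S\|_F^2=o(n)$. With bars denoting time averages, it follows that

$$\overline{\mathbb Ey_t^2}\le Y+o(1),\qquad\overline{\mathbb E\psi_ty_{t+1}}\to\rho_1,\qquad\overline{\mathbb Ey_{t+1}z_{t-1}}\to\beta\rho_1,$$

where $Y=\nu+\rho_1^2/\sigma^2$.

The residual $\psi_t-(\rho_1/Y)y_{t+1}$ therefore has average second moment at most $\sigma^2\nu/Y+o(1)$. Its average correlation with $z_{t-1}$ tends to $-\beta\rho_1^2/Y\ne0$. Subtracting a fixed multiple of $z_{t-1}$ lowers the average second moment to at most $\sigma^2\nu'/Y$, for some constant $\nu'<\nu$.

Use this linear estimate of $\psi_t$ in (21), together with concavity of the logarithm. The two end terms are negligible, and we obtain

$$\tfrac1n\Phi\le\tfrac12\log\nu'-\tfrac1{2n}\log\det K_z+o(1).$$

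This contradicts the choice of the sequence. Hence $\bar C(p)<C_{\rm LE}(p)$. ∎

## 8. What remains open

We have not found the exact capacity of a single plant at every budget. That problem contains the Gaussian dirty-tape channel, for which no closed form is known. Theorem 4(a) uses the moving-average structure through (16), and we have not proved it for general rational spectra.

## References

1. T. M. Cover and S. Pombra, Gaussian feedback capacity, *IEEE Trans. Inf. Theory* 35 (1989).
2. Y.-H. Kim, Feedback capacity of stationary Gaussian channels, *IEEE Trans. Inf. Theory* 56 (2010).
3. O. Sabag, V. Kostina and B. Hassibi, Feedback capacity of MIMO Gaussian channels, arXiv:2106.01994.
4. D. Fay and O. Sabag, Feedback capacity of stationary Gaussian channels: an optimal Schalkwijk–Kailath scheme, arXiv:2609.12069.
5. A. Rips and O. Sabag, Communication over LQG control systems: a convex optimization approach to capacity, arXiv:2509.17002.
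6. S. Jahangiri and H. A. Talebi, Integrated control and communication in LQG systems, arXiv:2512.18535.
7. G. Chen and D. Gündüz, Implicit communication in linear quadratic Gaussian control systems, arXiv:2509.16146.
8. C. Li and N. Elia, Bounds on the achievable rate of noisy feedback Gaussian channels under linear feedback coding scheme, arXiv:1108.2816.
9. C. Li and N. Elia, Upper bound on the capacity of Gaussian channels with noisy feedback, arXiv:1201.1588.
10. Y.-H. Kim, A coding theorem for a class of stationary channels with feedback, *IEEE Trans. Inf. Theory* 54 (2008).
11. M. Tomlinson, New automatic equaliser employing modulo arithmetic, *Electron. Lett.* 7 (1971); H. Harashima and H. Miyakawa, Matched-transmission technique for channels with intersymbol interference, *IEEE Trans. Commun.* 20 (1972).
12. M. Costa, Writing on dirty paper, *IEEE Trans. Inf. Theory* 29 (1983).
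13. U. Erez, S. Shamai and R. Zamir, Capacity and lattice strategies for canceling known interference, *IEEE Trans. Inf. Theory* 51 (2005).
14. P. Zador, Asymptotic quantization error of continuous signals and the quantization dimension, *IEEE Trans. Inf. Theory* 28 (1982).
15. S. Verdú, On channel capacity per unit cost, *IEEE Trans. Inf. Theory* 36 (1990).
16. S. Borade and L. Zheng, Writing on fading paper and causal transmitter CSI, arXiv:cs/0511081; T. Liu and P. Viswanath, Opportunistic orthogonal writing on dirty paper, *IEEE Trans. Inf. Theory* 52 (2006).
17. J. C. Willems, Least squares stationary optimal control and the algebraic Riccati equation, *IEEE Trans. Autom. Control* 16 (1971).
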